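\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\splus}{\operatorname{sp}}
\newcommand{\st}{\operatorname{state}}

\title{Equivalence of Recurrent Programs with Exponentiation\\
and Smooth Activation Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two recurrent programs built from addition, multiplication and
analytic Pfaffian functions agree on all inputs once they agree up to a height
that is computable from their size alone. It follows that equivalence over the
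positive integers with exponentiation is decidable, and Ackermann-complete.
For recurrent neural networks with sigmoid and $\tanh$ activations, including
LSTMs and GRUs, equivalence reduces to finitely many evaluations. Assuming
Schanuel's conjecture it is decidable, and it is PSPACE-complete for simple
networks.
\end{abstract}

\section{Introduction}

A \emph{recurrent program} reads a word or a tree, updates a fixed number of
numerical registers at each node, and computes an output from their final
values. Weighted automata, nonlinear recurrences and recurrent neural networks
all have this form. Whether the equivalence of two such programs is decidable
depends on the operations allowed in the updates. For polynomial updates it is
decidable, by Hilbert's basis theorem, and
Ackermann-complete~\cite{BDSW,SMK}. For neural networks with the activation
$\max(x,0)$, called ReLU, it is undecidable. Chen et al.~\cite{Chen} proved
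this for two networks, and Marzouk and de la Higuera~\cite{MH} proved it for a
network and a probabilistic finite automaton. The latter authors left open the
case of the sigmoid and the hyperbolic tangent, which are also the activations
used in LSTMs~\cite{LSTM} and GRUs~\cite{GRU}.

This paper treats equivalence for transcendental updates. We allow any finite
set of functions that are analytic and \emph{Pfaffian} on the whole real line,
such as $\exp$, $\tanh$ and the sigmoid. Our main result,
Theorem~\ref{thm:cutoff}, is a computable \emph{cutoff}: two inequivalent
programs already differ on an input whose height is bounded in terms of their
size. The bound holds for arbitrary real constants and arbitrary real input
data. It has the following consequences.
\begin{enumerate}
\item Equivalence of recurrent programs over the positive integers with
  $x+y$, $xy$ and $x^y$ is Ackermann-complete. Thus exponentiation can be added
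  to polynomial automata without changing the complexity of the problem.
\item Equivalence of smooth networks over a finite alphabet reduces to testing
  finitely many explicit constants for zero. Under Schanuel's conjecture,
  equivalence of two networks and equivalence of a network with a weighted
  automaton are decidable, and the least number of units of an equivalent
  network with real weights is computable.
\item It is decidable whether two LSTMs or GRUs with symbolic weights are
  equivalent for all values of those weights.
\end{enumerate}
For the simple networks of~\cite{Chen,MH}, with $\tanh$ or the sigmoid in place
of ReLU, a separate argument shows that equivalence is PSPACE-hard, and that it
lies in PSPACE under Schanuel's conjecture.

The cutoff, items 1 and 3, the reduction in item 2 and the PSPACE lower bound
are unconditional. We do not obtain unconditional decidability for networks
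with given rational weights. Even on one input word, that problem asks whether
an expression made of nested exponentials is exactly zero. What we show is that
unbounded inputs add nothing to this number-theoretic difficulty. This may be
unexpected, because sigmoidal networks can simulate Turing machines~\cite{KS}.
The simulation, however, has to be read through thresholds, and equivalence
only observes equalities.

Here is the argument in outline. Take a smallest input on which two programs
differ, and follow one of its branches. Each node on the branch determines a
context, and each context determines an analytic function of the registers, in
which the rest of the input appears only through real constants. By minimality,
this function vanishes on the states of all deeper nodes, but not on the state
of its own node. For polynomials, Hilbert's theorem would now say that the
branch cannot go on forever. It does not apply here, because every step
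introduces new transcendental functions. We work instead with connected
analytic manifolds that cover the remaining states. Each context cuts one of
them into manifolds of smaller dimension. The number of new manifolds is
bounded independently of the real constants, and so is the length of the
branch.

Section~\ref{sec:gates} introduces Pfaffian functions and states the two
theorems about them that we use. Section~\ref{sec:programs} defines recurrent
programs and gives examples. Section~\ref{sec:cutoff} proves the cutoff and
derives the decision procedures, and Section~\ref{sec:simple} treats simple
networks. We finish with a discussion of earlier work and of remaining
questions.

\section{Gates and Pfaffian Functions}\label{sec:gates}

A \emph{Pfaffian chain} on $\R^d$ is a list $f=(f_1,\dots,f_r)$ of real
analytic functions $\R^d\to\R$ such that
\[
  \frac{\partial f_j}{\partial x_i}=P_{ij}(x,f_1,\dots,f_j)
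\]
for some real polynomials $P_{ij}$. A function is \emph{Pfaffian} if it has the
form $Q(x,f(x))$ for a chain $f$ and a real polynomial $Q$. A list of functions
has \emph{format} $n$ if they can be written in this way over one chain, with
$d$, $r$ and the degrees of all the polynomials at most $n$. The format places
no restriction on the coefficients. We call a quantity \emph{elementary} in $n$
if it is bounded by a tower of exponentials of fixed height in $n$.

We need two known results. The first bounds the topology of zero sets, and the
second bounds orders of vanishing.

\begin{thm}[Khovanskii {\cite{Kh}}; see {\cite[Section 3]{GV04}}]
\label{thm:kh}
The number of connected components of the zero set of a Pfaffian function of
format $n$ is elementary in $n$.
\end{thm}

\begin{thm}[Gabrielov {\cite{Ga}}; this bound is Binyamini's {\cite{Bi}}]
\label{thm:mult}
Let $\xi$ be a polynomial vector field on $\C^N$ of degree at most $\delta$,
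let $\xi(p)\neq0$, and let $\gamma$ be the trajectory of $\xi$ with
$\gamma(0)=p$. If $Q$ is a polynomial of degree at most $D$ and $Q\circ\gamma$
is not identically zero, then $Q\circ\gamma$ vanishes at $0$ to order at most
$2^{N+1}(D+(N-1)\delta)^N$.
\end{thm}

Fix a finite set $\Phi$ of Pfaffian functions $\R\to\R$, which we call
\emph{gates}. The main example is the set $\Phi_0$ consisting of
\[
  \exp,\qquad \tanh,\qquad \sigma(x)=\frac1{1+e^{-x}},\qquad
  \splus(x)=\log(1+e^x).
\]
These are Pfaffian because $\exp'=\exp$, $\tanh'=1-\tanh^2$,
$\sigma'=\sigma-\sigma^2$ and $\splus'=\sigma$. One could also include
$\arctan$ or the Gaussian distribution function.

A \emph{circuit} is a finite acyclic graph whose nodes are inputs, real
constants, binary sums, binary products and applications of gates. Its
\emph{size} is its number of nodes, so a constant has size one whatever its
value. Circuits compute Pfaffian functions, with a format that depends only on
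the size.

\begin{lem}\label{lem:format}
There is an integer $\beta\ge2$, depending only on $\Phi$, such that every
function computed by a circuit of size $n$ has format $\beta^n$.
\end{lem}
\begin{proof}
Let every gate have format $\alpha$, and put $\beta=\alpha+2$. We go through
the nodes in order and build a chain. Suppose that the nodes seen so far, and
the partial derivatives of the chain built so far, are polynomials of degree at
most $D$ in the inputs and the chain. A sum or product then has degree at most
$2D$.

Consider a node $\varphi(u)$, where $\varphi$ is a gate with chain
$\varphi_1,\dots,\varphi_\rho$ and
$\varphi_j'(t)=P_j(t,\varphi_1(t),\dots,\varphi_j(t))$. Append the functions
$\varphi_j\circ u$ to the chain. We have
\[
  \partial_i(\varphi_j\circ u)
  =P_j(u,\varphi_1\circ u,\dots,\varphi_j\circ u)\cdot\partial_i u,
\]
and $\partial_iu$ is a polynomial of degree at most $2D$ in the inputs and the
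old chain. So the longer list is a chain, with degrees at most $\beta D$. The
new node has degree at most $\alpha D$. After $n$ nodes, all degrees are at
most $\beta^n$ and the chain has length at most $\alpha n\le\beta^n$.
\end{proof}

\section{Recurrent Programs}\label{sec:programs}

Let $\Sigma$ be a finite ranked alphabet and let $U\subseteq\R^m$ be any set of
\emph{data}. An \emph{input} is a finite tree in which each node carries a
symbol of $\Sigma$, of the appropriate rank, and an element of $U$. When $m=0$
we say that there are no data. The \emph{height} of an input is the number of
nodes on a longest branch. Words are trees in which every symbol except the
leaf is unary.

A \emph{program} $\Pi$ of dimension $d\ge1$ consists of circuits
\[
  \delta_a\colon(\R^d)^k\times\R^m\to\R^d
  \quad\text{for each $a\in\Sigma$ of rank $k$},
  \qquad\qquad \omega\colon\R^d\to\R .
\]
Its \emph{size} $s$ is the total size of these circuits, so $d\le s$. If the
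root of $t$ carries $a$ and $u$, and has subtrees $t_1,\dots,t_k$, then
\[
  \st(t)=\delta_a(\st(t_1),\dots,\st(t_k),u),
  \qquad\qquad \Pi(t)=\omega(\st(t)).
\]
Two programs are \emph{equivalent} if they have the same output on every input.
By running them side by side and subtracting their outputs, we reduce
equivalence to the question whether a single program is \emph{zero}, that is,
outputs $0$ on every input.

\subsection{Example Programs}\label{sec:examples}

Our first example is \emph{exponential arithmetic}. Here the registers hold
positive integers, there are no data, and the circuits use positive integer
constants and the operations $x+y$, $xy$ and $x^y$. For instance, both sides of
\[
  \prod_{k=1}^n k^k\cdot\prod_{k=1}^n k!\;=\;(n!)^{\,n+1}
\]
are computed by such programs from a word of length $n$. Exponentiation is a
real extension, since already $n^n$ satisfies no system of polynomial
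recurrences~\cite{CMPPS}. To view these as programs over $\Phi_0$, we store the
logarithm of each value. If $X=\log x$ and $Y=\log y$, then
\begin{equation}\label{eq:log}
  \log(x+y)=X+\splus(Y-X),\qquad \log(xy)=X+Y,\qquad \log(x^y)=X\exp(Y).
\end{equation}

The second example is the LSTM. Its state is a pair of vectors $(c,h)$, and on
reading a vector $u$ it moves to
\[
  c'=\sigma(A_1)\odot c+\sigma(A_2)\odot\tanh(A_3),
  \qquad h'=\sigma(A_4)\odot\tanh(c').
\]
Here the $A_i$ are affine functions of $(h,u)$, and $\odot$ is the
coordinatewise product. The vector $u$ is either a datum or a constant chosen
by the current letter. This is a program over $\Phi_0$, and so are GRUs and the
stacked and tree-structured variants of both.

A network is used as a \emph{language model} by computing affine functions
$z_a$ of its state, one for each letter and one for an end marker. It gives the
next token $a$ the probability $e^{z_a}/\sum_b e^{z_b}$, and the weight of a
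word is the product of the probabilities of its tokens, including the end
marker. The first identity in~\eqref{eq:log} gives a circuit for
$\log\sum_be^{z_b}$, and hence for these probabilities. The running product
takes one more register. So language models are programs over $\Phi_0$, as are
weighted and probabilistic finite automata.

Both conditions on gates matter. With the non-analytic gate $\max(x,0)$, start
a register at $-k$, add $1$ at each step, and output $\max(x,0)$. With the
analytic but non-Pfaffian gate $\sin$, start at $2^k\pi$, halve at each step,
and output $\sin x$. In either case the size of the program does not depend on
$k$, and the first nonzero output comes after $k+1$ steps.

\section{The Cutoff}\label{sec:cutoff}

We now prove that nothing of this kind happens for Pfaffian gates. The proof
has a geometric part, which describes how one equation cuts a manifold, and a
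combinatorial part, which bounds the number of successive cuts. After these we
apply the bound to programs.

\subsection{Pieces}

Let $h_1,\dots,h_e$ be Pfaffian functions on $\R^d$, where $0\le e\le d$, and
let $\Delta$ be an $e\times e$ minor of their Jacobian matrix. For $e=0$ we
take $\Delta=1$. The set
\begin{equation}\label{eq:M}
  M=\{x\in\R^d\mid h_1(x)=\dots=h_e(x)=0,\ \Delta(x)\ne0\}
\end{equation}
is an analytic submanifold of dimension $d-e$. A \emph{piece} of codimension
$e$ and format $n$ is a connected component of such a set, where the list
$h_1,\dots,h_e$ has format $n$.

The number of components of $M$ is elementary in $n$. Indeed, $M$ is
homeomorphic to the zero set of $\sum_jh_j^2+(y\Delta-1)^2$ in $\R^{d+1}$, and
Theorem~\ref{thm:kh} applies to that set.

The next lemma is a form of the stratification of Gabrielov and
Vorobjov~\cite{GV95}. We only need a covering, which allows a short proof.

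\begin{lem}[Cutting]\label{lem:cut}
There is an increasing elementary function $E$, with $E(n)\ge n$, for which the
following holds. Let $P$ be a piece of codimension $e$ and let $g$ be a
Pfaffian function, both of format $n$. If $g$ is not identically zero on $P$,
then the zeros of $g$ in $P$ are covered by at most $E(n)$ pieces of
codimension $e+1$ and format $E(n)$.
\end{lem}
\begin{proof}
If $e=d$, then $P$ is a point and there are no zeros to cover. So let $e<d$,
and let $P$ be a component of the set $M$ in~\eqref{eq:M}. Concatenate the
chains of $g$ and of the $h_j$ to a chain $f$ of length $r\le2n$. Degrees below
are degrees as polynomials in $(x,f)$. A partial derivative raises the degree
by at most $n$.

We may assume that $\Delta$ is the minor in the variables $x_1,\dots,x_e$. For
$e<k\le d$, define a vector field $\xi_k$ by
\[
  \xi_k u=\det\frac{\partial(h_1,\dots,h_e,u)}{\partial(x_1,\dots,x_e,x_k)} .
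\]
Its coefficients have degree at most $2n^2$, so applying it raises the degree
by at most $3n^2$. We have $\xi_kh_j=0$ for all $j$. For $l>e$, the function
$\xi_kx_l$ is $\Delta$ if $l=k$ and $0$ otherwise. Hence the $\xi_k$ form a
basis of the tangent space of $M$ at each point.

Let $p\in P$ with $g(p)=0$. Since $P$ is a connected analytic manifold, the
restriction $g|_P$ vanishes at $p$ to some finite order $\nu\ge1$. First we
bound $\nu$. Choose real numbers $\lambda_k$ such that, for
$\xi=\sum_k\lambda_k\xi_k$, the homogeneous part of degree $\nu$ of $g|_P$ is
nonzero at the tangent vector $\xi(p)$. In particular $\xi(p)\neq 0$. The
trajectory $\gamma$ of $\xi$ through $p$ stays in $P$ for small times, and
$g\circ\gamma$ vanishes at $0$ to order exactly $\nu$.

Write $\xi=\sum_iq_i(x,f)\,\partial_i$, and let $P_{ij}$ be the polynomials of
the chain $f$. The curve $(\gamma,f\circ\gamma)$ in $\R^{d+r}$ is a trajectory
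of the polynomial vector field with components $q_i$ and $\sum_iq_iP_{ij}$.
This field has degree at most $3n^2$ and is nonzero at $(p,f(p))$, and
$d+r\le3n$. Theorem~\ref{thm:mult} therefore gives
\begin{equation}\label{eq:mu}
  \nu\le\mu(n):=2^{3n+1}(10n^3)^{3n}.
\end{equation}

Next we find a smaller piece through $p$. Since $\xi^\nu g(p)\ne0$, there are
indices $k_1,\dots,k_\nu$ with $\xi_{k_1}\cdots\xi_{k_\nu}g(p)\ne0$. Put
\[
  h_{e+1}=\xi_{k_2}\cdots\xi_{k_\nu}g .
\]
Then $h_{e+1}(p)=0$, because only $\nu-1$ tangent vector fields have been
applied to $g$. On the other hand $\xi_{k_1}h_{e+1}$ is nonzero at $p$, and by
definition it is a minor of size $e+1$ of the Jacobian of $h_1,\dots,h_{e+1}$.
So $p$ lies in the set
\[
  \{x\mid h_1(x)=\dots=h_{e+1}(x)=0,\ \xi_{k_1}h_{e+1}(x)\ne0\},
\]
which has the form~\eqref{eq:M} with codimension $e+1$.

This set depends on $p$ only through the sequence $k_1,\dots,k_\nu$, and there
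are at most $\mu(n)\,n^{\mu(n)}$ such sequences. The degree of $h_{e+1}$ is at
most $n+3n^2\mu(n)$. So the number of these sets, their formats and their
numbers of components are all elementary in $n$. Their components are the
required pieces.
\end{proof}

\subsection{Successive Cuts}

We express the bound with the fast-growing functions
\[
  F_0(x)=x+1,\qquad F_{k+1}(x)=F_k^{\,x+1}(x),
\]
where the exponent denotes iteration. For $x\ge1$ they increase with both $k$
and $x$, and each primitive recursive function of $x$ is bounded by some $F_k$.

\begin{prop}\label{prop:chain}
There is a constant $c$, depending only on $\beta$, with the following
property. Let $1\le d\le s$. Let $g_1,\dots,g_L$ be Pfaffian functions on
$\R^d$, where $g_i$ has format $\beta^{is}$, and let $p_1,\dots,p_L\in\R^d$
satisfy
\[
  g_i(p_i)\ne0\ \text{ for all $i$},\qquad\quad
  g_i(p_j)=0\ \text{ for all $i<j$}.
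\]
Then $L<F_{c+2d}(s)$.
\end{prop}
\begin{proof}
Put $n_i=\beta^{(i+1)s}$. We construct finite lists $\cP_0,\dots,\cP_L$ of
pieces such that
\begin{enumerate}
\item every $p_j$ with $j>i$ lies in a piece of $\cP_i$, and
\item every piece of $\cP_i$ of codimension $e$ has format $E^e(n_i)$.
\end{enumerate}
The list $\cP_0$ consists of $\R^d$. At step $i\ge1$, choose a piece $P$ of
$\cP_{i-1}$ that contains $p_i$, and let $e$ be its codimension. Both $P$ and
$g_i$ have format $E^e(n_i)$, and $g_i(p_i)\neq0$. We obtain $\cP_i$ by
replacing $P$ with the pieces that Lemma~\ref{lem:cut} gives for $P$ and $g_i$.
Condition 2 is clear. Condition 1 holds because each $p_j\in P$ with $j>i$ is a
zero of $g_i$.

Step $i$ adds at most $E^d(n_i)$ pieces, so $|\cP_i|\le1+iE^d(n_i)$. Since
$d\le s$, this is bounded by a primitive recursive function of $s+i$. Choose a
constant $b$ such that
\[
  |\cP_i|+1\le F_b(s+i)\qquad\text{for all $s$ and $i$.}
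\]

Define the \emph{level} of a step to be the dimension of the piece that it
removes. A step of level $k$ removes one piece of dimension $k$ and adds only
pieces of dimension $k-1$. We claim that, for $0\le i\le j\le L$,
\begin{equation}\label{eq:claim}
  \text{if the steps $i+1,\dots,j$ all have level less than $k$, then }
  s+j<F_{b+2k}(s+i).
\end{equation}
For $k=0$ the hypothesis forces $j=i$, and the claim holds.

Assume~\eqref{eq:claim} for $k$, and put $G=F_{b+2k}$ and $x=s+i$. Suppose that
the steps $i+1,\dots,j$ all have level at most $k$. None of them adds a piece
of dimension $k$. So the number $r$ of steps of level exactly $k$ among them is
at most $|\cP_i|$, which gives $r+1\le G(x)$. These $r$ steps separate the
others into $r+1$ possibly empty runs of level less than $k$. Applying the
induction hypothesis to each run in turn, we get
\[
  s+j<G^{\,r+1}(x)\le G^{\,G(x)}(x)\le F_{b+2k+1}(G(x))
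  \le F_{b+2k+1}^{\,2}(x)\le F_{b+2k+2}(x).
\]
This proves the claim. All steps have level less than $d+1$, so
$L<F_{b+2d+2}(s)$, and we may take $c=b+2$.
\end{proof}

The proposition makes no assumption on the coefficients of the $g_i$. This is
what lets us handle branching inputs and real data: everything that lies off
one branch can be replaced by constants.

\begin{thm}[Cutoff]\label{thm:cutoff}
For each finite set of gates there is a constant $c$ such that every nonzero
program of size $s$ and dimension $d$ has a nonzero output on an input of
height less than $F_{c+2d}(s)$. The bound does not depend on the constants of
the program or on the set of data.
\end{thm}
\begin{proof}
Let $t$ be an input with $\Pi(t)\ne0$ and with as few nodes as possible. Let
$t=t_1,t_2,\dots,t_L$ be the subtrees rooted at the nodes of a longest branch,
from the root downwards, and put $p_j=\st(t_j)$.

For $x\in\R^d$, let $g_i(x)$ be the output obtained from $t$ when the state at
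the root of $t_i$ is overwritten with $x$. To compute $g_i$, we compose $\omega$
with the transition circuits of the $i-1$ ancestors of that node. The data at
those ancestors, and the states of their other children, are real constants. So
$g_i$ has a circuit of size at most $is$, and it has format $\beta^{is}$ by
Lemma~\ref{lem:format}.

We have $g_i(p_i)=\Pi(t)\ne0$. For $i<j$, the number $g_i(p_j)$ is the output
on the input obtained from $t$ by replacing $t_i$ with its proper subtree
$t_j$. That input has fewer nodes than $t$, so $g_i(p_j)=0$.
Proposition~\ref{prop:chain} now bounds the height $L$ of $t$.
\end{proof}

\subsection{Decidability}

Apart from their data, there are finitely many inputs below the cutoff, so it
remains to compare outputs on those. In exponential arithmetic this can be done
by evaluation. We use the class \textsc{Ackermann} of~\cite{Sch}, which
consists of the problems solvable in time $F_{q(n)}(q(n))$ for a primitive
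recursive $q$. Completeness is under primitive recursive reductions.

\begin{cor}\label{cor:arith}
Equivalence of programs in exponential arithmetic is
\textsc{Ackermann}-complete.
\end{cor}
\begin{proof}
By~\eqref{eq:log}, the difference of the logarithms of the two outputs is
computed by a program over $\Phi_0$ of linear size. Let $B$ be its cutoff. We
evaluate the two original programs, over the integers, on all inputs of height
less than $B$. This takes time primitive recursive in $B$ and the length of the
programs, so the problem is in \textsc{Ackermann}.

For the lower bound, it is \textsc{Ackermann}-hard to decide whether a program
on words with polynomial updates and rational constants is zero~\cite{BDSW}.
Represent each rational value as $(p-q)/r$ with positive integers $p,q,r$. Sums
and products are then represented by the triples
\[
  (pr'+p'r,\ qr'+q'r,\ rr')\qquad\text{and}\qquad(pp'+qq',\ pq'+qp',\ rr').
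\]
The given program is zero if and only if the programs that output the
components $p$ and $q$ of its result are equivalent.
\end{proof}

In particular, the cutoff cannot be replaced by a primitive recursive function
of $s$.

For networks the outputs are transcendental. Recall that \emph{Schanuel's
conjecture} says that, for complex numbers $\theta_1,\dots,\theta_n$ linearly
independent over $\Q$, the field
$\Q(\theta_1,\dots,\theta_n,e^{\theta_1},\dots,e^{\theta_n})$ has transcendence
degree at least $n$. Macintyre and Wilkie~\cite{MW} proved that it implies the
decidability of the first-order theory of $(\R,+,\cdot,<,\exp)$.

\begin{cor}\label{cor:nets}
Consider programs over $\Phi_0$ with rational constants.
\begin{enumerate}
\item For programs without data, equivalence is Turing equivalent to deciding
  whether a circuit without inputs evaluates to zero.
\item Assume Schanuel's conjecture. Then equivalence is decidable, also with
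  data ranging over $\R^m$. It is decidable as well whether a program with some
  constants left unknown becomes equivalent to a given program for some real
  values of the unknowns.
\end{enumerate}
\end{cor}
\begin{proof}
For part 1, the output on each of the finitely many inputs below the cutoff is
the value of a circuit without inputs. Conversely, such a circuit can serve as
the output circuit of a program.

For part 2, the gates of $\Phi_0$ are definable in $(\R,+,\cdot,<,\exp)$.
Agreement on all inputs below the cutoff is therefore a first-order formula in
the unknown constants, with one conjunct for each tree over $\Sigma$ and with
the data universally quantified. The cutoff does not depend on the unknowns, so
this formula expresses equivalence for all their values. We quantify the
unknowns existentially and apply~\cite{MW}.
\end{proof}

By Section~\ref{sec:examples}, this covers the comparison of two language
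models, and of a language model with a weighted automaton. Trying each number
of units in turn, part 2 also computes the smallest LSTM, GRU or simple network
with real weights that is equivalent to a given one.

A transformation of networks is usually meant to be correct for all weights.
That question needs no conjecture. Consider a program over
$\{\exp,\tanh,\sigma\}$ in which every constant is rational or is one of the
parameters $\theta_1,\dots,\theta_k$. Call it \emph{centred} if, when all
parameters and all data are $0$, every gate receives the argument $0$ on every
input. An LSTM or GRU with zero initial state and affine output is centred
whenever its weights and biases are rational polynomials in the parameters
without constant term. So is the difference of two centred programs.

\begin{cor}\label{cor:symbolic}
Given a centred program with data in $\R^m$, it is decidable whether it is zero
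for all real values of its parameters.
\end{cor}
\begin{proof}
The cutoff is uniform in the parameters, so finitely many trees over $\Sigma$
suffice. On each of them the output is a Pfaffian function $g$ of the
parameters and the data, with a computable format $n$. If $g$ is not
identically zero, then it vanishes at the origin to order at most $\mu(n)$,
by~\eqref{eq:mu} in the case $e=0$. The three gates have computable rational
Taylor coefficients at $0$. Since the program is centred, the Taylor
coefficients of $g$ at the origin are computable rationals too. We check those
of degree at most $\mu(n)$.
\end{proof}

\section{Simple Networks}\label{sec:simple}

The undecidability results of~\cite{Chen,MH} concern networks with a single
layer and no products. With a smooth activation, these admit a much better
bound than the general one.

A \emph{simple network} with $d$ units over a finite alphabet consists of a
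matrix $W\in\Q^{d\times d}$, a vector $b_a\in\Q^d$ for each letter $a$, and a
vector $b_\$\in\Q^d$. Its states are
\[
  h_\varepsilon=\tanh(b_\$),\qquad h_{wa}=\tanh(Wh_w+b_a).
\]
It defines a language model as in Section~\ref{sec:examples}, with rational
affine functions $z_a$. Since $\sigma(x)=(1+\tanh(x/2))/2$, a rational affine
change of variables converts between these networks and those with activation
$\sigma$. So we treat only $\tanh$.

Equivalence of two such models is a linear condition on their states. The
states are bounded, so the probability of the end marker is bounded away from
zero, and generation stops almost surely. The probability of a prefix is thus
the sum of the weights of the words that extend it, and it is positive. Hence
the weights of words determine the next-token probabilities, and conversely.
Two models are therefore equivalent if and only if all the differences
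$z_a-z_b$ agree after every word. If we run them side by side, this says that
finitely many rational affine forms vanish at every state $h_w$ of one simple
network.

To decide this, we need to know the linear relations among the values of the
units. Let $\cT$ be the smallest $\Q$-subspace of $\R$ that contains $1$ and is
closed under $\tanh$. It contains the argument of every unit after every word.

\begin{lem}\label{lem:indep}
Assume Schanuel's conjecture. If $\lambda_1,\dots,\lambda_k\in\cT$ are positive
and distinct, then $1,\tanh\lambda_1,\dots,\tanh\lambda_k$ are linearly
independent over $\Q$.
\end{lem}
\begin{proof}
By the definition of $\cT$, the $\lambda_j$ belong to a finite set
$N\subseteq\cT$ in which every element is a rational combination of $1$ and the
numbers $\tanh\nu$ with $\nu\in N$. Choose a basis $\theta_1,\dots,\theta_n$ of
the $\Q$-span of $N$ such that $2\nu$ is an integer combination of the basis
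for each $\nu\in N$. Put $y_i=e^{\theta_i}$. If $2\nu=a\cdot\theta$ with
$a\in\Z^n$, then
\[
  \tanh\nu=\frac{y^a-1}{y^a+1}\in\Q(y).
\]
It follows that $N\subseteq\Q(y)$, and so each $\theta_i$ lies in $\Q(y)$. By
Schanuel's conjecture, $y_1,\dots,y_n$ are algebraically independent.

Write $2\lambda_j=a_j\cdot\theta$. The vectors $a_j$ are nonzero and distinct
up to sign. So there is $u\in\Z^n$ for which the integers $m_j=a_j\cdot u$ are
nonzero and have distinct absolute values. A rational relation
$c_0+\sum_jc_j\tanh\lambda_j=0$ is an identity of rational functions in $y$.
Substituting $y_i=t^{u_i}$ gives
\[
  c_0+\sum_jc_j\,\frac{t^{m_j}-1}{t^{m_j}+1}=0\qquad\text{in }\Q(t).
\]
Suppose that $c_j\neq0$ for some $j\ge1$, and choose such a $j$ with $|m_j|$
largest. Its term has a pole at $t=\exp(\pi\sqrt{-1}/|m_j|)$, and no other term
has. This is impossible, so $c_j=0$ for all $j\ge1$, and then $c_0=0$.
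\end{proof}

The lemma says that the only linear relations are the obvious ones, which can
be tracked by a finite automaton.

\begin{thm}\label{thm:simple}
Equivalence of simple language models is PSPACE-hard. If Schanuel's conjecture
holds, then it is in PSPACE, and two inequivalent models with $d$ units in
total have different next-token probabilities after some word of length less
than $(2d+1)^d$.
\end{thm}
\begin{proof}
We begin with the upper bound. For $h\in\R^d$, let $V(h)$ be the subspace
defined by those equations $x_i=0$, $x_i=x_j$ and $x_i=-x_j$ that $h$
satisfies. There are at most $(2d+1)^d$ such subspaces.

Each coordinate of $h_w$ is $0$ or $\pm\tanh\lambda_j$, for distinct positive
$\lambda_1,\dots,\lambda_k\in\cT$. We obtain $V(h_w)$ by letting the numbers
$\tanh\lambda_j$ vary freely. By Lemma~\ref{lem:indep}, a rational affine form
vanishes at $h_w$ if and only if it vanishes on all of $V(h_w)$.

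Since $\tanh$ is odd and injective, $V(h_{wa})=V(Wh_w+b_a)$. This subspace is
determined by which coordinates of $Wx+b_a$, and which sums and differences of
two coordinates, vanish at $x=h_w$. These are rational affine forms, so
$V(h_{wa})$ is computable in polynomial time from $V(h_w)$ and $a$. Also
$V(h_\varepsilon)=V(b_\$)$. Thus the subspaces are the states of a
deterministic finite automaton, and the models are inequivalent exactly when it
reaches a subspace on which one of the given forms is not identically zero.
This proves the bound on the length. Reachability can be checked in
nondeterministic polynomial space, and hence in PSPACE.

For the lower bound we reduce from the problem whether deterministic finite
automata $A_1,\dots,A_k$ accept a common word, which is
PSPACE-complete~\cite{Ko}. Repeating automata if necessary, let $k=2^r$. We use
the function
\[
  \gamma(x,y)=\tanh x+\tanh y-\tanh(x+y)=\tanh x\cdot\tanh y\cdot\tanh(x+y).
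\]
For $x,y\ge0$ it is nonnegative, and it is positive exactly when both $x$ and
$y$ are.

The network has a unit $\iota$, and units $u_q$, $v_a$ and $w_{q,a}$ for all
automaton states $q$ and letters $a$. Initially $\iota=\tanh1$ and all other
units are $0$. Writing $[\cdot]$ for the indicator of a condition, define
linear forms
\[
  s_q=[q\text{ is initial}]\,\iota+\sum_{p\xrightarrow{a}q}(u_p+v_a-w_{p,a}).
\]
On the letter $b$, the arguments of $\iota$, $u_q$, $v_a$ and $w_{q,a}$ are
$0$, $s_q$, $[a=b]$ and $s_q+[a=b]$, respectively. The new value of $s_q$ is
then the sum of $\gamma(s_p,[a=b])$ over the transitions
$p\xrightarrow{a}q$. By induction, $s_q\ge0$ after every word, and $s_q>0$
exactly when the automaton containing $q$ is in state $q$. Summing over
accepting states gives, for each $A_j$, a nonnegative form that is positive
exactly when $A_j$ accepts the word read so far.

Given two nonnegative forms $x$ and $y$, three more units with arguments $x$,
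$y$ and $x+y$ provide the value $\gamma(x,y)$ one step later. We combine the
$k$ acceptance forms by a complete binary tree of such triples, all initially
$0$. The resulting form $\ell$ is zero on words of length less than $r$. On a
word $ww'$ with $|w'|=r$, it is nonzero exactly when every $A_j$ accepts $w$.
Use $\ell$ as the function $z_a$ for the end marker, and $0$ for all letters.
This model is equivalent to the model in which every $z_a$ is $0$ if and only
if the automata accept no common word.
\end{proof}

The algorithm needs the conjecture only for its negative answers. By induction,
the subspace that it computes for $w$ always contains $h_w$. So whenever it
reports that two models are equivalent, they are.

\section{Related Work}

The closest results are those for polynomial updates. Seidl, Maneth and
Kemper~\cite{SMK} used Hilbert's basis theorem to decide equivalence of
tree-to-string transducers, and Benedikt, Duff, Sharad and Worrell~\cite{BDSW}
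proved that equivalence of polynomial automata is Ackermann-complete.
Boja\'nczyk~\cite{Bo} surveys the method. Recent extensions treat series with
general product rules~\cite{Cl} and sequences defined by rational
maps~\cite{BS}. All of these work in a fixed finitely generated algebra, which
is not available once a transcendental function is iterated. The use of
descending chains to bound the length of experiments also appears in control
theory, for polynomial systems in the work of Sontag~\cite{So} and for analytic
systems in that of Wang and Sontag~\cite{WS}.

It is known that descending chains of real exponential varieties are finite.
Tougeron~\cite{To} developed this form of Noetherianity from Khovanskii's
theory, and Servi~\cite{Se} studied it in definably complete structures. The
geometry in Section~\ref{sec:cutoff} comes from this line of work and from the
effective stratification in~\cite{GV95}. The counting in
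Proposition~\ref{prop:chain} is of the kind used for controlled sequences by
Figueira et al.~\cite{FFSS}. Our contribution is the combination that gives a
computable bound, uniform in all real constants, when the Pfaffian chain grows
at every step, together with its consequences for equivalence.

The undecidability results of~\cite{Chen,MH} rest on the simulation of Turing
machines by Siegelmann and Sontag~\cite{SS}, whose activation is piecewise
linear. Pfaffian bounds have been applied to sigmoidal networks before, by
Karpinski and Macintyre~\cite{KM}, to estimate their VC dimension. Albertini
and Sontag~\cite{AS} showed, for continuous-time networks under nondegeneracy
conditions, that the behaviour determines the weights up to symmetry. Our
results need no such conditions. Lemma~\ref{lem:indep} combines two familiar
ideas: the freeness of exponential constants under Schanuel's
conjecture~\cite{Ma}, and the comparison of poles of $\tanh$ used in
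identifiability proofs such as Sussmann's~\cite{Su}.

\section{Conclusion and Future Directions}

Recurrent programs with analytic Pfaffian gates have a computable cutoff for
equivalence. This determines the complexity of equivalence in exponential
arithmetic. It also shows that, under Schanuel's conjecture, the undecidability
of equivalence for ReLU networks does not carry over to the sigmoid and
$\tanh$.

Two gaps remain. The first is the conjecture itself. By
Corollary~\ref{cor:nets}, removing it for all programs without data is exactly
the problem of testing nested exponential constants for zero. The second is the
complexity for gated networks. The Ackermannian lower bound uses unrestricted
polynomial updates, which LSTMs and GRUs do not provide, and the argument for
simple networks does not handle products. We do not know where these
architectures lie between the two bounds.

\end{document}
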